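\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\covol}{\operatorname{covol}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}[lem]{Definition}
\newtheorem{co}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}
\title{Graphs of virtually abelian groups, hierarchical hyperbolicity
and property (QT)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which fundamental groups of finite graphs of finitely generated
virtually abelian groups are hierarchically hyperbolic groups, which are
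virtually so, which are quasi-isometric to one, and which have property (QT).
The ranks, the edge groups and the torsion are unrestricted. In this class,
being a hierarchically hyperbolic group is equivalent to being cocompactly
cubulated, and virtually being one is equivalent to being virtually compact
special. The latter property is a quasi-isometry invariant among the
residually finite members of the class.
\end{abstract}

\section{Introduction}

A hierarchically hyperbolic group (HHG) has to carry its hierarchical
structure equivariantly, so the property depends on more than large scale
geometry. Petyt and Spriano showed in \cite{petspr} that it need not pass to
finite index overgroups, and Button showed in \cite{but} that even virtually
being an HHG is not preserved by quasi-isometry. Any class of groups therefore
presents three separate problems: to find which of its members are HHGs, which
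are virtually HHGs, and which are quasi-isometric to HHGs. A fourth problem is
to find which have property (QT) of \cite{bebf}, meaning an isometric action on
a finite $\ell_1$ product of quasitrees whose orbit maps are quasi-isometric
embeddings.

The class treated in \cite{but} consists of the $GBS_n$ groups, which are the
finite graphs of groups with every vertex and edge group equal to $\Z^n$. The
main results there are that such a group is virtually an HHG exactly when its
monodromy in $GL(n,\Q)$ is finite, and that infinite monodromy excludes (QT).
Applied to a group of Leary and Minasyan \cite{lrmn}, they show that neither
property is a quasi-isometry invariant. The proofs depend on a vertex group
being commensurated by the whole group, and graphs of groups with varying rank
are left aside.

Here we solve all four problems for every group $G$ which splits as a finite
graph of finitely generated virtually abelian groups. After collapsing edges we
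can assume that the splitting is \emph{reduced}, meaning that no further edge
can be collapsed while keeping the vertex groups virtually abelian. Each vertex
$v$ of the Bass--Serre tree has a real vector space $V_v$ whose dimension is the
rank of its stabiliser. Amalgamating these along the edges gives a
representation $\cV$ of $G$, usually of infinite dimension. Let $\cL$ be the set
of intersections of the subspaces $V_v$. The \emph{monodromy} of $Z\in\cL$ is the
image of its stabiliser in $GL(Z)$. We call the splitting \emph{distributive} if
each $V_v$ has a basis in which all members of $\cL$ lying in $V_v$ are
coordinate subspaces, and \emph{weakly distributive} if any three of these
members satisfy the distributive law. In Theorems \ref{main} and \ref{qt} we
prove the following.

\medskip\noindent
(1) $G$ is quasi-isometric to an HHG if and only if it has a coarse median of
finite rank, if and only if the splitting is distributive and every monodromy
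group is bounded.

\medskip\noindent
(2) $G$ is virtually an HHG if and only if it is virtually compact special, if
and only if the splitting is distributive and every monodromy group is finite.

\medskip\noindent
(3) $G$ is an HHG if and only if it acts geometrically on a CAT(0) cube complex,
if and only if $G$ permutes, up to sign, a basis of $\cV$ which contains a basis
of each $V_v$.

\medskip\noindent
(4) $G$ has (QT) if and only if the splitting is weakly distributive and some
finite index subgroup has vertex groups which embed in its free abelianisation.

\medskip
By (1) and (2), an infinite bounded monodromy group, which is what Button
exploited, is the only way in which virtually being an HHG can fail to be a
quasi-isometry invariant in this class. We deduce in Corollary \ref{rf} that
there is no such failure for residually finite $G$. Statement (4) gives an
obstruction to (QT) which is unrelated to monodromy. It applies to a CAT(0),
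virtually special tubular group. It also gives a group with (QT) which is not
quasi-isometric to any HHG.

Several other cases were known. For a single vertex, (3) comes from
\cite{hag} and \cite{petspr}, and the corresponding statement about equivariant
coarse medians is in \cite{cct}. For $GBS_n$ groups the sufficiency in (1)
follows from \cite{but} Theorem 5.3 (see also \cite{why}). For tubular groups,
which have vertex groups $\Z^2$ and edge groups $\Z$, cocompact cubulation was
characterised by Wise \cite{wis}, and Munro and Petyt \cite{mp} showed that a
coarse median forces virtual compact specialness. Their obstruction, which
develops an idea of Haettel \cite{hae}, is a flat of top dimension that branches
along too many families of hyperplanes. It is used for free-by-cyclic groups in
\cite{bggh}, and branching quasiflats in cube complexes are studied in
\cite{bbp}. We follow the same principle, that branching must occur in
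coordinate directions. However our flats need not have top dimension, the
branching can have any codimension, and it can take place several steps away in
the tree.

There are also general restrictions on abelian subgroups which overlap with the
necessity in (2) and (3). Wise and Woodhouse \cite{ww} restrict the
intersections of highest abelian subgroups in cocompactly cubulated groups.
Azuelos and Hagen \cite{azh} restrict commensurators of abelian subgroups, and
point groups of highest virtually abelian subgroups, in HHGs. As for (4), its
second condition is equivalent to property (VRC) by work of Merladet Urig\"uen
and Minasyan \cite{mm}. For (QT) in 3-manifold groups see \cite{hny}.

Section 2 contains background on medians and a lemma about flats. In Section 3
we introduce $\cV$ and a model space for $G$. The necessity in (1), (2) and (3)
is proved in Section 4 by a single argument in asymptotic cones, which makes no
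use of acylindrical actions. Its key step is Lemma \ref{ext}, which lets us
carry a suitably chosen metric derivative from one flat to another. The
converses are in Section 5, and Section 6 deals with (QT).

\section{Median spaces and coarse medians}

In a metric space $M$ the interval $[x,y]$ is the set of $z$ with
$d(x,z)+d(z,y)=d(x,y)$. The space is {\bf median} if
$[x,y]\cap[y,z]\cap[z,x]$ is always a single point $\mu(x,y,z)$. A subset is
{\bf convex} if it contains the interval between any two of its points, and a
{\bf wall} is a partition of $M$ into two non empty convex sets. We use the
following standard facts (see \cite{bowpr} and \cite{cdh}). The map $\mu$ is
1-Lipschitz in each variable, and distinct points are separated by a wall. An
ultralimit of median spaces is median. A complete connected median space is
geodesic, and each closed convex subset has a nearest point retraction, the
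{\bf gate map}, which is 1-Lipschitz and preserves medians.

A {\bf coarse median} \cite{bowcm} is a coarsely Lipschitz ternary operation
$\mu$ for which every finite subset is approximated by a finite median algebra,
with error depending only on the size of the subset. It has {\bf finite rank} if
these algebras can be taken of bounded rank. Up to bounded error, $\mu$ is
symmetric and $\mu(x,x,y)=x$. It is {\bf $H$-equivariant} if it commutes with an
action of $H$ up to uniformly bounded error. Coarse medians can be transferred
by quasi-isometries. We need three results about them.

\medskip\noindent
(C1) A hierarchically hyperbolic space has a coarse median of finite rank
(\cite{bhs2} Theorem 7.3). It is coarsely determined by the projections to the
domains, so for an HHG it is equivariant.

\medskip\noindent
(C2) A finitely generated group with a coarse median has at most quadratic Dehn
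function (\cite{bowcm} Corollary 8.3).

\medskip\noindent
(C3) An asymptotic cone of a geodesic space with a finite rank coarse median has
a bilipschitz equivalent median metric, whose median is the limit of the coarse
median (\cite{bowls} Theorem 6.9).

\medskip
We say that a norm on a finite dimensional space is $\ell_1$ if it is the
$\ell_1$ norm for some basis. Its axes, and hence its coordinate subspaces, are
then determined by the norm.

\begin{lem}\label{flat}
Let $M$ be a complete geodesic median space and let $F\subseteq M$ be an
isometric copy of a finite dimensional normed space. Suppose that the frontier
of each component of $M\setminus F$ lies in a proper affine subspace of $F$.\\
(i) The norm is $\ell_1$ and $F$ is convex.\\
(ii) Let $K$ be a component of $M\setminus F$ and let $W$ be a linear subspace of
$F$ which contains the frontier of $K$ and lies in a bounded neighbourhood of
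$K$. Then $W$ is a coordinate subspace.
\end{lem}
\begin{proof}
(i) Given $x,y,z\in F$, put $m_u=\mu(x+u,y+u,z+u)$ for $u\in F$. If some $m_u$
lies in $F$ then $m_u-u$ is a median of $x,y,z$, so $m_0\in F$. Otherwise the
points $m_u$ all lie in one component of $M\setminus F$. As $d(m_u,x+u)$ is
constant, the frontier of that component is coarsely dense in $F$, contrary to
hypothesis. Thus $F$ is closed under medians.

Working inside $F$, let $e$ be an extreme point of the unit ball. Then $[0,e]$ is
a straight segment, so $\R e$ is convex. The set of points with gate $0$ in
$\R e$ is convex, hence affinely convex, and it is closed under scalar
multiplication. So it is a linear subspace, and it omits $e$. It contains each
extreme point $e'\neq\pm e$, because the gate of $e'$ lies in
$[0,e']\cap\R e=\{0\}$. Hence the extreme points are
$\pm e_1,\ldots,\pm e_n$ for a basis $e_1,\ldots,e_n$, and the norm is $\ell_1$.

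Now take $x,x'\in F$, with intervals computed in $M$. Suppose first that
$x'-x\in\R e_1$ and $[x,x']\not\subseteq F$. Passing to a subsegment, we may
assume that some geodesic from $x$ to $x'$ has its interior outside $F$. For $z$
in this interior and $u$ in the span of $e_2,\ldots,e_n$, put
$z_u=\mu(z,x+u,x'+u)$. A wall separating $x$ from $x'$ has $x+u$ on the side of
$x$ and $x'+u$ on the side of $x'$. Therefore $\mu(z_u,x,x')=z$, which forces
$z_u\notin F$. The points $z_u$ form a connected set whose closure contains two
parallel hyperplanes of $F$, and this is a contradiction. The same applies to
the other axes.

For general $x,x'$, let $x_i$ be $x$ with its $i$th coordinate replaced by that
of $x'$. If $y\in[x,x']$ then $y_i=\mu(x,x_i,y)$ lies in $F$ by the previous
paragraph. The point $z=x+\sum(y_i-x)$ of $F\cap[x,x']$ also has
$\mu(x,x_i,z)=y_i$ for all $i$. A wall separating $y$ from $z$ would separate $x$
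from $x'$, hence from some $x_i$, and so would separate $\mu(x,x_i,y)$ from
$\mu(x,x_i,z)$. Thus $y=z\in F$.

(ii) Let $\pi:M\to F$ be the gate map and let $W_0$ be the span of the axes lying
in $W$. The set $\pi(K)$ lies in the frontier of $K$, hence in $W$. If $y\in K$
and $d(y,y')<d(y,F)$ then $[y,y']\subseteq K$, so the box
$[\pi y,\pi y']=\pi[y,y']$ lies in $W$. This gives $\pi y-\pi y'\in W_0$. As $K$
is connected, $\pi(K)$ lies in one coset of $W_0$. But $W$ lies in a bounded
neighbourhood of $\pi(K)$, so $W=W_0$.
\end{proof}

\section{Graphs of virtually abelian groups}

From now on $G$ acts on a tree $T$ without inversions, with finite quotient and
with finitely generated virtually abelian stabilisers $G_x$. We refer to this
action as the splitting.

\subsection{The modular representation}

Choose finite index normal free abelian subgroups $A_v$ of the vertex
stabilisers with $A_{gv}=gA_vg^{-1}$, and put $A_e=A_v\cap A_w$ for an edge
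$e=[v,w]$. For each vertex or edge $x$ let $V_x=A_x\otimes\R$, in which $A_x$ is
a lattice.

\begin{defn}
The {\bf modular representation} $\cV$ is the quotient of $\bigoplus_vV_v$
obtained by identifying the two images of each $V_e$, with $G$ acting by
conjugation.
\end{defn}

It is defined over $\Q$, does not depend on the $A_v$, and is merely restricted
when we pass to a finite index subgroup. For a $GBS_n$ group it is the modular
homomorphism of \cite{but}. The group $A_v$ acts trivially on $V_v$. Because $T$
is a tree, each $V_x$ embeds in $\cV$, and the spans of the vertex subspaces on
the two sides of an edge $e$ meet exactly in $V_e$. Thus $V_v\cap V_w$ is the
intersection of the edge subspaces along $[v,w]$, and $A_v\cap A_w$ is a lattice
in it.

Let $\cL$ be the set of intersections of non empty families of vertex subspaces.
For $Z\in\cL$, let $T_Z$ be the subtree of those $x$ with $Z\subseteq V_x$, and
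let $N(Z)$ be the stabiliser of $Z$ in $G$. The {\bf monodromy} $\cM(Z)$ is the
image of $N(Z)$ in $GL(Z)$. The splitting has {\bf finite} or {\bf bounded
monodromy} if every $\cM(Z)$ is finite or relatively compact, respectively. If
$U$ is maximal in $\cL$ then $V_x=U$ throughout $T_U$, so $N(U)$ acts cocompactly
on $T_U$.

The splitting is {\bf reduced} if collapsing any one edge of $G\backslash T$
produces a vertex group which is not virtually abelian. Every splitting becomes
reduced after finitely many collapses.

\begin{lem}\label{red}
Suppose that the splitting is reduced.\\
(i) If $e$ is an edge at $v$ with $V_e=V_v$ then there is a second such edge at
$v$.\\
(ii) Every member of $\cL$ is an intersection of maximal members.\\
(iii) If $U$ is maximal and $T_U$ has an edge then $N(U)$ is not virtually
abelian.
\end{lem}
\begin{proof}
(i) If $G_e\neq G_v$ then use a $G_v$-translate of $e$. Otherwise $e$ must
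project to a loop, as it cannot be collapsed, and the other end of this loop
provides the second edge.

(ii) We treat the subspaces $W=V_v$ by downward induction on dimension. Suppose
that $W$ is not maximal, and let $Y$ be the largest subtree containing $v$ on
which all vertex subspaces equal $W$. Some edge of $T_W$ leaves $Y$. If two do
then $W$ is the intersection of the larger subspaces at their far ends, and we
are done. If only one does then it is fixed by the stabiliser of $Y$, which has
finitely many orbits in $Y$. So $Y$ is bounded, and a vertex of $Y$ farthest from
that edge contradicts (i).

(iii) For an edge $e$ of $T_U$, the component of $Ge$ containing $e$ lies in
$T_U$, since all of its vertex and edge subspaces have the same dimension. Its
stabiliser therefore lies in $N(U)$, and this stabiliser is the vertex group
produced by collapsing $e$.
\end{proof}

\begin{lem}\label{latt}
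Suppose that each $V_v$ contains a lattice $\Lambda_v$ commensurable with $A_v$,
that $g\Lambda_v=\Lambda_{gv}$, and that $\Lambda_v\cap V_e=\Lambda_w\cap V_e$
for every edge $e=[v,w]$. Then there are $m>0$ and a finite index subgroup $H$ of
$G$ with $H\cap G_v=m\Lambda_v$ for all $v$.
\end{lem}
\begin{proof}
Choose $m$ so that always $m\Lambda_v\subseteq A_v$ and
$m\Lambda_v\cap V_e\subseteq A_e$. Then $m\Lambda_v$ is normal in $G_v$, and
$m\Lambda_v\cap G_e=m\Lambda_v\cap V_e$ is the same at both ends of $e$. So $G$
maps onto the fundamental group of a graph of the finite groups
$G_v/m\Lambda_v$. This is virtually free, and we pull back a free normal subgroup
of finite index.
\end{proof}

\subsection{Distributive splittings}

\begin{defn}
The splitting is {\bf distributive} if each $V_v$ has a basis such that every
member of $\cL$ in $V_v$ is spanned by part of this basis. It is {\bf weakly
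distributive} if
\[W\cap(W'+W'')=(W\cap W')+(W\cap W'')\]
whenever $W,W',W''\in\cL$ lie in a common vertex subspace. An {\bf invariant
basis} is a basis $B$ of $\cV$ such that $G$ preserves $B\cup-B$ and each $V_x$
is spanned by a subset $B_x$ of $B$.
\end{defn}

A splitting with an invariant basis is distributive and has finite monodromy.
For $Z\in\cL$, a {\bf facet} of $Z$ will mean a member of $\cL$ which is maximal
among those properly contained in $Z$. Let $Z^-$ be the sum of the facets.

\begin{lem}\label{block}
The splitting is distributive if and only if each $Z\in\cL$ has a basis in which
its facets are coordinate subspaces. In this case, for any choice of complements
$Z=Z^-\oplus Z^0$, we have
\[Z=\bigoplus_{W\in\cL,\ W\subseteq Z}W^0\qquad\mbox{and}\qquad
\cV=\bigoplus_{W\in\cL}W^0.\]
\end{lem}
\begin{proof}
The condition is clearly necessary. Assuming it, we prove the first formula by
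induction on $\dim Z$. There are finitely many facets $Z_1,\ldots,Z_k$, and since
they are coordinate subspaces we have
\[\dim Z^-=\sum_{\emptyset\neq S\subseteq\{1,\ldots,k\}}(-1)^{|S|+1}
\dim\bigcap_{i\in S}Z_i=\sum_{W\subsetneq Z}\dim W^0,\]
where the second equality uses the inductive hypothesis. The $W^0$ with
$W\subseteq Z$ span $Z$, so their sum is direct. This gives distributivity. The
resulting decompositions of the $V_v$ agree on edge subspaces, and the second
formula follows.
\end{proof}

In a distributive splitting each $V_x$ contains finitely many members of $\cL$.
Hence $G$ has finitely many orbits on $\cL$, and each $N(Z)$ is cocompact on
$T_Z$. If the monodromy is also bounded then there is an $N(Z)$-equivariant
projection $Z\to Z^-$. Such projections are the solutions of rational linear
equations, so there is a rational one. In this situation we shall always choose
the $Z^0$ to be rational, with $gZ^0=(gZ)^0$.

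\subsection{The tree of flats}

For each vertex or edge $x$ there is an affine space $X_x$ with direction $V_x$
on which $G_x$ acts affinely, with $A_x$ acting by its own translations. For $e$
at $v$ there is a $G_e$-equivariant affine embedding $X_e\to X_v$ whose linear
part is the inclusion. Both are obtained by averaging over the finite groups
$G_x/A_x$, so they can be defined over $\Q$. We choose them $G$-equivariantly and
join the flats $X_v$ by the cylinders $X_e\times[0,1]$. The result is a
contractible space $X$ on which $G$ acts properly and cocompactly.

We write $X_Y$ for the part of $X$ over a subtree $Y$. Each $Z\in\cL$ acts on
$X_{T_Z}$ by translations, which we write as $p\mapsto p+u$.

\section{Coarse medians on graphs of virtually abelian groups}

Throughout this section the splitting is reduced and $G$ has a coarse median
$\mu$ of finite rank.

\subsection{Distortion}

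\begin{prop}\label{und}
Every vertex group is undistorted in $G$.
\end{prop}
\begin{proof}
It suffices to treat vertices whose subspace $U$ is maximal, of dimension
$n\geq1$ say. Give $X$ an invariant piecewise Euclidean metric.

We first show that $\cM(U)$ has determinants $\pm1$. Otherwise some $t\in N(U)$
has $|\det t|>1$ on $U$, so there are $\kappa>1$ and $0\neq u\in U$ such that
$\kappa^kt^{-k}u$ is bounded for $k\geq0$. As $t$ has infinite order on $U$, it
has an axis in $T_U$. Take $v$ on this axis. The lattices $t^{-j}A_v$ in $U$ have
covolume tending to zero, so for large $j$ the group $t^{-j}A_vt^j$ is not
contained in $G_v$. Thus some $a\in A_v$ moves the last edge $e$ of $[v,t^jv]$.

Fix $p\in X_v$ and let $k\geq j$. We can join $p$ to $p+\kappa^ku$ by a path of
length $O(k)$: travel to $t^kp$, move by $\kappa^ku$ in $X_{t^kv}$, and return
along the translate of the outward path. Since $a$ acts trivially on $U$, we can
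do the same by way of $at^kp$. The geodesic $[v,at^kv]$ avoids $e$, so the loop
formed by these two paths crosses $X_e\times\{1/2\}$ just twice, at points
differing by $\kappa^ku$. Any filling disc contains a path in
$X_e\times\{1/2\}$ between these points. Its area is therefore exponential in
$k$, contradicting (C2).

Now let $v$ be any vertex of $T_U$. We define a $G_v$-equivariant retraction
$r:X\to X_v$ by moving towards $v$ one edge at a time. We collapse each cylinder,
and we project each $X_w$ orthogonally to the edge flat leading to $v$, using
equivariantly chosen inner products. If $x\notin T_U$ then $r(X_x)$ has dimension
less than $n$. If $gx\in T_U$ then $r\circ g:X_x\to X_v$ is affine with linear
part $g:V_x\to U$, and by the above all such $g$ scale volume by the same factor.
Consequently
\begin{equation}\label{vol}
\sup_{g\in G}\operatorname{vol}\,r(gS)<\infty
\quad\mbox{for each compact }S\subseteq X.
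\end{equation}

Next we claim that, for $j\geq2$ and $s\geq1$, a coarsely Lipschitz map
$f:\partial[0,s]^j\to G$ has a coarsely Lipschitz extension to $[0,s]^j$, with
constants depending on those of $f$ but not on $s$. Let
$\Sigma=\partial[0,1]^j$, with base point $x_0$. The product
$\Sigma\times\Sigma$ is obtained from $\Sigma\vee\Sigma$ by attaching a cell of
dimension $2j-2>j-1$. So there is a piecewise linear homotopy
$(h_\tau,h'_\tau)$ from the diagonal map of $\Sigma$ to a map into
$\Sigma\vee\Sigma$. The map
\[(sx,s\tau)\mapsto\mu\big(f(sx_0),f(sh_\tau(x)),f(sh'_\tau(x))\big)\]
is uniformly coarsely Lipschitz. It is close to $f$ when $\tau=0$ and close to a
constant when $\tau=1$. Using it on a collar of the boundary proves the claim.

Finally take $1\neq a\in A_v$, with word length $s$ in $G$. Let $\ell$ be the
largest absolute value of its coefficients in a fixed basis $b_1,\ldots,b_n$ of
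$A_v$, attained at $b_1$ say. Then $A'=\langle a,b_2^s,\ldots,b_n^s\rangle$ has
index $\ell s^{n-1}$ in $A_v$. Let these generators act on $\R^n$ as translations
by $s$ along the axes. They have word length $O(s)$, so the claim, applied
skeleton by skeleton to the tiling by cubes of side $s$, gives an
$A'$-equivariant coarsely Lipschitz map $\R^n\to G$ with constants independent of
$a$. Restrict it to $\Z^n$, compose with an orbit map, and extend over the unit
cubes using contractibility of $X$. Only finitely many configurations of corners
arise up to the action of $G$. So we obtain a continuous equivariant map
$f:\R^n\to X$ sending each unit cube into a translate of a compact set which is
independent of $a$.

The map $r\circ f$ is at bounded distance from an affine isomorphism, so it is
onto. Hence the $A'$-translates of $rf([0,s]^n)$ cover $X_v$. By (\ref{vol}) we
get $\ell s^{n-1}\leq Cs^n$, that is $\ell\leq Cs$, with $C$ independent of $a$.
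\end{proof}

It follows that stable word length $\lim|a^k|/k$ extends to a norm
$\|\cdot\|$ on each $V_v$. These norms agree on intersections and are
$G$-invariant, so {\bf the monodromy is bounded}.

For the rest of the section we metrise the flats of $X$ by these norms and the
cylinders as $\ell_1$ products, and we transfer $\mu$ to $X$. A path which leaves
$X_Y$ through a cylinder must return through it. By induction on the number of
cylinders crossed, such an excursion is no shorter than the segment joining its
ends. Thus every $X_Y$ is isometrically embedded.

\subsection{Norms in asymptotic cones}

By a cone we mean an ultralimit of the spaces $(X,d/\lambda_k)$, with arbitrary
base points and with $\lambda_k\to\infty$ along the ultrafilter. Using (C3), fix
$L$ such that some cone with constant base point has a median metric which is
$L$-bilipschitz to the limit metric and which induces the limit of $\mu$. Call
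such a metric on any cone {\bf admissible}. On passing to a product ultrafilter,
we see that an ultralimit of cones with admissible metrics is again a cone with
an admissible metric.

Let $Z\in\cL$ and $p\in X_{T_Z}$. A sequence $(g_k)$ in $G$ gives an embedding
\[u\mapsto\big(g_k(p+\lambda_ku)\big)\]
of $Z$ in a cone based at $(g_kp)$. Let $\cD(Z)$ be the set of all metrics on $Z$
obtained by pulling back admissible metrics in this way. It does not depend on
$p$, since changing $p$ moves the points $p+u$ by a bounded amount. So $\cD(Z)$
is $N(Z)$-invariant, and restriction maps $\cD(Z')$ onto $\cD(Z)$ when
$Z\subseteq Z'$. It also has the following property.

\medskip\noindent
$(*)$ It is a non empty set of metrics, uniformly bilipschitz to a fixed norm,
which is compact under pointwise convergence and invariant under translations and
the rescalings $d\mapsto d(s\,\cdot,s\,\cdot)/s$ for $s>0$.

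\medskip\noindent
Compactness comes from taking ultralimits. For translations, take $p\in X_v$ and
multiply $g_k$ on the right by suitable elements of the lattice $A_v$.

When $U\in\cL$ is maximal we may need a larger flat. If $T_U$ is a single vertex,
put $Y=T_U$ and $\widehat U=U$. Otherwise $T_U$ has no leaves by Lemma
\ref{red}(i), and we fix a line $Y$ in $T_U$ and put $\widehat U=U\oplus\R$. In
both cases $X_Y$ is a normed affine space with direction $\widehat U$. Define
$\cD(\widehat U)$ using the embeddings $u\mapsto(g_k(p_k+\lambda_ku))$, where
$(p_k)$ is now any sequence in $X_Y$. This set also satisfies $(*)$.

The restriction of $\cD(\widehat U)$ to $U$ is exactly $\cD(U)$. Constant
sequences $(p_k)$ give one inclusion. For the other, fix $p\in X_Y$, choose
$h_k\in N(U)$ with $d(h_kp,p_k)$ bounded, and let $\rho\in GL(U)$ be the
ultralimit of the $h_k$. For $u\in U$ the points $p_k+\lambda_k\rho u$ and
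$h_k(p+\lambda_ku)$ are $o(\lambda_k)$ apart. So the restricted metric, composed
with $\rho$, lies in $\cD(U)$. This suffices because $\cD(U)$ is invariant under
the closure of $\cM(U)$.

\begin{prop}\label{top}
Let $U$ be maximal. Every norm in $\cD(\widehat U)$ is $\ell_1$, and it has $U$
and every edge subspace contained in $U$ as coordinate subspaces.
\end{prop}
\begin{proof}
We may assume $U\neq0$. Let $p_k,h_k,\rho$ be as above. After translating by
$g_k^{-1}$ we have a cone $M$ based at $(p_k)$ with a bilipschitz equivalent
median metric, which induces the given norm on the limit $F=\widehat U$ of $X_Y$.

Consider a sequence of edges $e_k\notin Y$ whose flats $X_{e_k}$ have non empty
limit $W\subseteq F$. Say that a point $(y_k)$ of $M\setminus F$ is behind
$(e_k)$ if $e_k$ separates $y_k$ from $X_Y$ for almost all $k$. A geodesic
between the two sides of $e_k$ meets $X_{e_k}$. Hence being behind $(e_k)$ is well
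defined and locally constant on $M\setminus F$, and each component behind
$(e_k)$ has its frontier in $W$.

Every point of $M\setminus F$ is behind a sequence of edges with one end in $Y$.
For these edges, $W$ is a proper affine subspace of $F$. So Lemma \ref{flat}
applies and the norm is $\ell_1$.

On each side of any edge $e$ there are parallel copies of $X_e$ at all large
distances from it. Indeed Lemma \ref{red}(i) lets us move away from $e$ through
edges with subspace $V_e$, either for ever or until we reach a flat of larger
dimension. For $(e_k)$ as above, take such copies at distance $\lambda_k$ behind
$e_k$. Their limit is a connected subset of $M\setminus F$ at finite Hausdorff
distance from $W$. By Lemma \ref{flat}(ii), if $W$ contains $0$ then it is a
coordinate subspace.

If $e$ is any edge with $V_e\subsetneq U$ then we can take $e_k=h_ke$, which shows
that $\rho V_e$ is a coordinate subspace. So there are only finitely many such
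subspaces $V_e$. They are permuted by $\cM(U)$, hence by $\rho$, and so they are
coordinate subspaces themselves.

It remains to deal with $U$ when $Y$ is a line. If $T_U=Y$ then the kernel of the
action of $N(U)$ on $Y$ has finite index in a vertex group, so $N(U)$ has a normal
subgroup which is a lattice in $U$, with virtually cyclic quotient. The bounded
group $\cM(U)$ is then finite and $N(U)$ is virtually abelian, contrary to Lemma
\ref{red}(iii). Hence $T_U$ has a vertex $w$ of valence at least three. Taking
$e_k$ to be an edge of $T_U\setminus Y$ at $h_kw$ gives $W=U$.
\end{proof}

\subsection{Extremal norms}

Proposition \ref{top} says nothing about $U\cap V_e$ for a distant edge $e$. To
control this we must move a norm from one flat to another. Differentiating in
the second flat will in general change the norm on their intersection, but we now
show that this can be avoided for certain norms.

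Let $\cD$ satisfy $(*)$ on a finite dimensional space $E$. By Kirchheim's theorem
\cite{kir}, for $d\in\cD$ and almost every $y\in E$ there is a norm $\nu_y$ with
\[\lim_{s\to0^+}d(y+su,y+su')/s=\nu_y(u-u')\quad\mbox{for all }u,u'\in E.\]
By $(*)$ we have $\nu_y\in\cD$. So the norms in $\cD$ form a non empty compact
set. Given a well ordering of the set $E$, compare two norms by their values at
the first vector on which they differ. By compactness $\cD$ has a greatest norm.
We call a norm {\bf extremal} if it is the greatest for some well ordering.

\begin{lem}\label{ext}
Let $Z$ be a subspace of $E$. Every extremal norm in the set $\cD|_Z$ of
restrictions is the restriction of an extremal norm in $\cD$.
\end{lem}
\begin{proof}
Let $\nu$ be greatest for the well ordering $(u_\alpha)$ of $Z$. Let $\cD_\alpha$
consist of those $d\in\cD$ which restrict to $\nu$ and satisfy
\[d(y,y+su_\beta)=|s|\nu(u_\beta)\quad\mbox{for all }y\in E,\ s\in\R,\
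\beta<\alpha.\]
These sets are compact, nested and invariant under translation by $Z$. We show by
transfinite induction that they are non empty. This holds for $\cD_0$, and
compactness deals with limit ordinals.

Take $d\in\cD_\alpha$ and put $u=u_\alpha$. Each derivative $\nu_y$ of $d$ agrees
with $\nu$ at $u_\beta$ for $\beta<\alpha$, so $\nu_y(u)\leq\nu(u)$. We integrate
along almost every line in direction $u$ and then use continuity. This shows that
for every $y\in E$ and $s\leq t$ the defect
\[\Delta(s,t)=(t-s)\nu(u)-d(y+su,y+tu)\]
is non negative. For fixed $y$ it is bounded, because $d(su,tu)=(t-s)\nu(u)$. The
triangle inequality gives $\Delta(0,s)+\Delta(s,t)\leq\Delta(0,t)$ for
$0\leq s\leq t$. Thus $\Delta(0,t)$ increases to a finite limit, and
$\Delta(s,t)\to0$ as $s\to\infty$. Any limit point of the translates of $d$ by
$u,2u,3u,\ldots$ therefore lies in $\cD_{\alpha+1}$.

At the end of the induction we have a metric in $\cD$ satisfying the displayed
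identity for every vector of $Z$. Any derivative of it is a norm in $\cD$
extending $\nu$. Now well order $E$ with $Z$ as an initial segment. The greatest
norm for this ordering restricts to $\nu$.
\end{proof}

\begin{thm}\label{nec}
Suppose that the splitting is reduced and $G$ has a coarse median of finite rank.
Then the splitting is distributive and has bounded monodromy. If the coarse
median is equivariant under a finite index subgroup then the monodromy is finite.
If it is $G$-equivariant then there is an invariant basis.
\end{thm}
\begin{proof}
We claim that each extremal norm $\nu\in\cD(Z)$ is $\ell_1$, with the facets of
$Z$ as coordinate subspaces. We use downward induction on $\dim Z$.

Let $U$ be any maximal member of $\cL$ containing $Z$, and take a chain
$Z=Z_0\subset\ldots\subset Z_k=U$ in which each term is a facet of the next. By
Lemma \ref{ext} we can extend $\nu$ successively to extremal norms on
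$Z_1,\ldots,Z_k$ and $\widehat U$. By Proposition \ref{top} the norm on $U$ is
$\ell_1$, and the edge subspaces in $U$ are coordinate subspaces. By induction
each $Z_i$ is a coordinate subspace of $Z_{i+1}$, so $Z$ is a coordinate subspace
of $U$. Hence $\nu$ is $\ell_1$, and $Z\cap V_e$ is a coordinate subspace for
$\nu$ whenever $V_e\subseteq U$.

A facet $W$ of $Z$ lies in $V_w$ for some $w\notin T_Z$. If $e$ is the edge
leaving $T_Z$ towards $w$, at the vertex $x\in T_Z$, then
$W\subseteq Z\cap V_e\subsetneq Z$ and so $W=Z\cap V_e$. Applying the previous
paragraph with $U\supseteq V_x$ proves the claim. Distributivity now follows from
Lemma \ref{block}, and we have already seen that the monodromy is bounded.

Suppose that $\mu$ is equivariant under a finite index subgroup $H$, which we can
take to be normal. Let the extremal norm $\nu$ on $Z$ arise from $(g_k)$. For
$h\in H\cap N(Z)$, the sequence $(g_khg_k^{-1})$ acts on the cone, preserves its
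median and induces $h$ on $Z$. The median of the cone restricts to the median of
$(Z,\nu)$, and the axes of $\nu$ are exactly the convex lines through $0$. So $h$
permutes the axes, and hence permutes the vectors on them with $\|u\|=1$. Thus
$\cM(Z)$ is finite.

If $H=G$ then the axes not in $Z^-$ span a complement $Z^0$ with a basis which
$N(Z)$ permutes up to sign. Make this choice for one $Z$ in each orbit and
translate by $G$. By Lemma \ref{block} the result is an invariant basis.
\end{proof}

\section{Hierarchically hyperbolic groups and graphs of virtually abelian groups}

\subsection{Three constructions}

In this subsection the splitting need not be reduced.

\begin{prop}\label{cube}
If there is an invariant basis then $G$ acts geometrically on a CAT(0) cube
complex and is an HHG.
\end{prop}
\begin{proof}
The rational representation $Z^0\cong Z/Z^-$ of $N(Z)$ is isomorphic over $\R$ to
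one by signed permutation matrices, and hence is so over $\Q$. By Lemma
\ref{block} we may therefore assume that the invariant basis $B$ is rational.

Pick a rational point $o_x\in X_x$ for one vertex or edge $x$ in each orbit. For
sufficiently divisible $m$, the grid $o_x+\frac1m\Z B_x$ is $G_x$-invariant and,
once these grids are translated by $G$, every attaching map sends grid to grid.
This makes $X$ a cube complex on which $G$ acts geometrically.

We now label its edges, without regard to the action. Let $n=\max\dim V_v$.
Working outwards in $T$, choose $c:B\to\{1,\ldots,n\}$ injective on each $B_v$. An
edge of $X$ parallel to $b\in B$ is oriented by $b$ and labelled $c(b)$. Only
boundedly many cylinders are attached along any one affine subspace of a flat. So
we can give each edge $e$ of $T$ an index $i(e)$ from a finite set in such a way
that these cylinders have different indices. The edges of $X$ crossing the
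cylinder of $e$ are oriented in parallel and labelled $(c(B_e),i(e))$.

Take the right angled Artin group on this finite set of labels in which
$1,\ldots,n$ commute with each other and $(S,i)$ commutes with the elements of
$S$. The labelling maps $X$ to its Salvetti complex. The link of a vertex in
$X_v$ is the octahedral sphere on $\pm B_v$, together with a cone on the subsphere
on $\pm B_e$ for each cylinder through that vertex. It embeds as a full subcomplex
of the Salvetti link. So the map is a local isometry and $X$, being simply
connected, is a convex subcomplex of the universal cover.

Such a subcomplex is CAT(0) and has a factor system by \cite{bhs1} Section 8. A
cube complex with a factor system has one which is invariant under all
automorphisms, namely its hyperclosure, and any group acting geometrically on it
is then an HHG (\cite{bhs1} and \cite{hs}).
\end{proof}

\begin{prop}\label{spec}
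If the splitting is distributive with finite monodromy then $G$ has a finite
index subgroup which is compact special, is an HHG, and has vertex groups
embedding in its free abelianisation.
\end{prop}
\begin{proof}
Choose rational lattices $\Lambda_Z\subseteq Z^0$ equivariantly, and let
$\Lambda_x$ be their sum over $Z\subseteq V_x$. After rescaling, Lemma \ref{latt}
gives a finite index subgroup $H$ whose vertex and edge groups are the
$\Lambda_x$.

Let $K_Z$ be the subgroup of $H$ fixing $Z$ pointwise. It has finite index in
$N(Z)$ and contains $\Lambda_x$ for all $x\in T_Z$. Thus $K_Z\backslash T_Z$ is a
finite graph which immerses in $H\backslash T$. By M.\,Hall's theorem in the form
given in \cite{sta}, this immersion extends to a finite cover, which is
$H_Z\backslash T$ for a subgroup $H_Z$ containing $K_Z$ and all the $\Lambda_x$.
Let $H'$ be the intersection of the normal cores in $H$ of the $H_Z$, with $Z$
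running over representatives of the $H$-orbits.

If $h\in H'$ and $hT_Z$ meets $T_Z$ then $h\in K_Z$, because
$K_Z\backslash T_Z$ embeds in the cover. In particular $H'\cap N(Z)$ acts
trivially on $Z$, so we can choose bases of the $\Lambda_Z$ whose union $B$ is
permuted by $H'$. It also follows that distinct elements of any $B_v$ lie in
distinct $H'$-orbits.

Hence the vertex and edge groups of $H'$ are free abelian on subsets of the
finite set $H'\backslash B$, and the edge maps are induced by inclusions of
subsets. So the vertex groups embed in a free abelian quotient. Form the
corresponding compact graph of tori. Label its circles by their orbits, and give
each cylinder a label of its own, commuting with just the labels of its edge
group. As in Proposition \ref{cube}, this gives a local isometry to a Salvetti
complex. Therefore $H'$ is compact special \cite{hw}, and it is an HHG by
Proposition \ref{cube}.
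\end{proof}

With bounded monodromy $G$ need not be residually finite, so we cannot rely on
its finite covers. Instead we build a new group by a counting argument like that
in Leighton's graph covering theorem.

\begin{prop}\label{qi}
If the splitting is distributive with bounded monodromy then $G$ is
quasi-isometric to a graph of free abelian groups with an invariant basis, and
hence to an HHG.
\end{prop}
\begin{proof}
Choose inner products on the $Z^0$ equivariantly, scaled so that rational
lattices have rational covolume. Their orthogonal sum is a $G$-invariant inner
product on $\cV$, which we use to metrise $X$. Choose also an ordered orthonormal
basis of each $Z^0$, with no equivariance, and let $B_x$ be the resulting basis
of $V_x$. For $g\in G$ let $\hat g$ be the isometry of $\cV$ which takes the
ordered basis of each $Z^0$ to that of $gZ^0$.

Fix representatives $v$ of the vertex orbits. For each one, let $E_v$ be a set of
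representatives of the $A_v$-orbits of oriented edges starting at $v$. For
$e\in E_v$, the edge flats in the orbit $A_ve$ project to a periodic multiset in
$X_v/V_e$ of density
\[\delta(e)=\covol(A_v\cap G_e)/\covol(A_v).\]
This is rational, and it is an integer if $V_e=V_v$. Put
$m_x=\covol(A_x)/[G_x:A_x]$, which does not depend on the choice of $A_x$. As
$G_ve$ consists of $[G_v:A_vG_e]$ orbits of $A_v$, the sum of $\delta$ over
$E_v\cap G_ve$ is $m_e/m_v$.

Choose an integer $q>0$ such that every
$d(e)=\delta(e)q^{\dim V_v-\dim V_e}$ is an integer. A piece of type $v$ is the
torus $V_v/q\Z B_v$ together with $d(e)$ half cylinders labelled $e$ for each
$e\in E_v$, attached along $V_e/q\Z B_e$. For a suitable integer $N$, take
$Nm_vq^{-\dim V_v}$ pieces of each type $v$. The number of half cylinders with
label in the orbit $Ge$ is then $Nm_eq^{-\dim V_e}$, which is unchanged if $e$ is
replaced by its reverse $\bar e$. So we can pair off the half cylinders in such a
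way that paired labels $e,f$ satisfy $g_1\bar f=e$ for some $g_1\in G$. Glue each
pair using $\hat g_1$. Let $G'$ be the fundamental group of a component and let
$X'$ be its universal cover, with Bass--Serre tree $T'$. The gluing maps respect
bases, so $G'$ has an invariant basis.

We construct an isomorphism $T'\to T$ and isometries between corresponding vertex
flats, working outwards from one vertex. We require that a vertex $v'$ of type
$v$ goes to a vertex $gv$, where $g$ is such that the linear part of the isometry
takes each $Z^0\subseteq V_v$ onto $gZ^0$. Suppose that this has been arranged at
$v'$ and let $e\in E_v$. The edge flats at $v'$ labelled $e$ go to a periodic
family parallel to $gV_e$ with density $\delta(e)$. The edge flats of $gA_ve$ form
another such family.

There is a bijection between these two families with bounded displacement. To see
this, use each family to partition $X_{gv}/gV_e$ into bounded sets of volume
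$1/\delta(e)$, one near each member, and apply Hall's marriage theorem to
overlapping sets. The bound is uniform because only finitely many families occur
up to isometry. At the cost of doubling it, we can retain the match already made
for the edge by which we arrived at $v'$.

Suppose that a new edge $[v',w']$ is matched with $gae$, where $a\in A_v$, and
that its other label is $f\in E_w$, glued using $\hat g_1$. We send $w'$ to
$gag_1w$. On the edge flat we use the isometry at $v'$ followed by a bounded
translation. Its linear part takes each $Z^0\subseteq V_f$ to $gg_1Z^0$, which
equals $gag_1Z^0$ since $a$ acts trivially on $V_v$. It therefore extends to an
isometry at $w'$ of the required kind, with $gag_1$ in place of $g$.

The resulting bijection between the unions of the vertex flats is an isometry on
each flat, and it respects each cylinder up to a uniformly bounded error. The same
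holds for its inverse, so $X'$ and $X$ are quasi-isometric.
\end{proof}

\subsection{The classification}

\begin{thm}\label{main}
Let $G$ have a reduced splitting as a finite graph of finitely generated
virtually abelian groups. In each of the following lists the statements are
equivalent.

\smallskip\noindent
(1) $G$ is quasi-isometric to an HHG; $G$ is a hierarchically hyperbolic space;
$G$ has a coarse median of finite rank; the splitting is distributive with
bounded monodromy.

\smallskip\noindent
(2) $G$ is virtually an HHG; $G$ is virtually compact special; the splitting is
distributive with finite monodromy.

\smallskip\noindent
(3) $G$ is an HHG; $G$ acts geometrically on a CAT(0) cube complex; $G$ has a
$G$-equivariant coarse median of finite rank; there is an invariant basis.
\end{thm}
\begin{proof}
In each list the last statement implies the others, by Propositions \ref{qi},
\ref{spec} and \ref{cube} respectively, together with (C1). Each of the other
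statements provides a coarse median of finite rank, from (C1) or from the median
of a cube complex. It is equivariant under a finite index subgroup in (2) and
under $G$ in (3). So Theorem \ref{nec} gives the last statement.
\end{proof}

For $GBS_n$ groups this recovers \cite{but} Corollary 5.2 and adds the two
companion statements.

\begin{co}
Let $G$ be a $GBS_n$ group which is not virtually abelian, with monodromy
$\cM\leq GL(n,\R)$. Then $G$ is quasi-isometric to an HHG if and only if $\cM$ is
bounded, is virtually an HHG if and only if $\cM$ is finite, and is an HHG if and
only if $\cM$ is conjugate to a group of signed permutation matrices.
\end{co}
\begin{proof}
The given splitting has $\cL=\{\R^n\}$, so the three constructions give
sufficiency. Collapsing it to a reduced splitting leaves at least one edge. The
subspace of this edge is $G$-invariant with monodromy $\cM$, and Theorem
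\ref{main} gives necessity.
\end{proof}

For example $\Z^2\rtimes F_2$ with monodromy of order 3 is not an HHG. On the
other hand $\Z^2\rtimes\Z$ with the same monodromy is one, because its reduced
splitting is a single vertex and $\cV$ is the regular representation of $\Z/3$.
Thus the splitting in Theorem \ref{main} does have to be reduced.

\begin{co}\label{rf}
If a finite graph of finitely generated virtually abelian groups has fundamental
group $G$ which is residually finite and quasi-isometric to an HHG, then $G$ is
virtually compact special and virtually an HHG.
\end{co}
\begin{proof}
A reduced splitting is distributive with bounded monodromy, so it is enough to
show that each $N(Z)$ preserves a lattice in $Z$. The group $N(Z)$ is cocompact on
$T_Z$, hence finitely generated, and it commensurates $A=A_v\cap Z$ for
$v\in T_Z$. The profinite closure of $A$ in $N(Z)$ is abelian, commensurated and
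separable. By \cite{ckrw}, a separable commensurated subgroup of a finitely
generated group has a finite index subgroup which is normal in the whole group.
Take such a subgroup, and let $K$ consist of its elements with a positive power in
$A$.

Then $K$ is normal in $N(Z)$, and dividing a power by its exponent defines an
equivariant homomorphism $K\to Z$ whose image spans $Z$. Every element of $K$
fixes a vertex of $T$. So by Proposition \ref{und} the non zero stable lengths of
these elements are bounded away from zero. The image is therefore a lattice.
\end{proof}

\section{Property (QT)}

We say that the vertex groups of $G$ {\bf virtually survive} if some finite index
subgroup $H$ has a homomorphism $\theta:H\to\Z^N$ which is injective on every
$H\cap G_v$. (By \cite{mm} this holds exactly when every cyclic subgroup of $G$ is
a virtual retract, though we do not need that here.) Such a $\theta$ induces an
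$H$-invariant linear map $\theta:\cV\to\R^N$ which is injective on each $V_v$.
Using injectivity at successive vertices, we see that for the edges $e$ of any
edge path in $T$,
\begin{equation}\label{cap}
\theta\Big(\bigcap V_e\Big)=\bigcap\theta(V_e).
\end{equation}
There is also a $\theta$-equivariant Lipschitz map $X\to\R^N$ which is affine with
linear part $\theta$ on every flat. We obtain it by making a choice on orbit
representatives and interpolating across the cylinders.

\subsection{The obstruction}

\begin{prop}\label{qtnec}
If the splitting is reduced and $G$ has (QT) then the vertex groups virtually
survive and the splitting is weakly distributive.
\end{prop}
\begin{proof}
We shall use reducedness only through Lemma \ref{red}(ii), so we may pass freely
to finite index subgroups. By \cite{but} Theorem 6.1, a group acting on a finite
$\ell_1$ product of connected graphs has a finite index subgroup acting factor by
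factor. So we can assume that $G$ acts on quasitrees $Y_1,\ldots,Y_r$ and that
the orbit map to their product is a quasi-isometric embedding.

For each $j$ and $v$ there is a linear functional $\phi_{j,v}$ on $V_v$ such that,
for any fixed $y\in Y_j$,
\begin{equation}\label{bus}
d(y,ay)=|\phi_{j,v}(a)|+O(1)\quad\mbox{for }a\in A_v.
\end{equation}
If $A_v$ contains a loxodromic element then it fixes the two limit points of that
element, and we take the Busemann homomorphism \cite{ccmt}. Otherwise its elements
are all elliptic by \cite{man}, so it has bounded orbits and we take zero. As
$|\phi_{j,v}|$ is the stable translation length, these functionals are
$G$-equivariant up to sign and agree up to sign on edge subspaces. By properness,
$(\phi_{1,v},\ldots,\phi_{r,v})$ is injective on $V_v$.

The sets $\phi_{j,v}(A_v)$ generate a finitely generated subgroup $\Lambda$ of
$\R$. The lattices
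\[\Lambda_v=\{u\in A_v\otimes\Q\,:\,\phi_{j,v}(u)\in\Lambda\mbox{ for all }j\}\]
satisfy the hypotheses of Lemma \ref{latt}. So we may assume that $G_v=A_v$ for
all $v$, and then the signs of the $\phi_{j,v}$ can be chosen equivariantly. For
each $j$, the changes of sign across edges can be removed in a cover of
$G\backslash T$ of degree at most two. After passing to these covers, the
functionals extend to a homomorphism $\theta:G\to\R^r$ which is injective on
vertex groups. Its image is finitely generated, so the vertex groups virtually
survive.

Now let $U=V_v$ be maximal, and let $W_i=U\cap U_i$ for maximal
$U_1,\ldots,U_p\in\cL$. We claim that if cosets $u_i+W_i$ in $U$ meet pairwise
then they have a common point. By Lemma \ref{red}(ii) the same will then hold for
any $W,W',W''\in\cL$ in $U$. This gives weak distributivity: if
$w\in W\cap(W'+W'')$ then $W$, $W'$ and $w+W''$ meet pairwise, and a common point
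$w'$ has $w'\in W\cap W'$ and $w-w'\in W\cap W''$.

Take a counterexample to the claim with $p$ least. Then $p\geq3$ and no $W_i$
contains another, so each $U_i\neq U$. The subspaces are rational, so we can take
$u_i\in A_v$. Let $[v_i,w_i]$ be the shortest path from $T_U$ to $T_{U_i}$. Its
first and last edge subspaces are proper in $U$ and $U_i$ respectively. So there
is $a_i\in A_{v_i}$ moving its first edge and $b_i\in A_{w_i}$ moving its last
edge. For positive integers $R,k$ put
\[t_i=b_ia_ib_i,\qquad s_i=u_i^Rt_iu_i^{-R},\qquad g=(s_1\cdots s_p)^k.\]
We compare the displacement of $g$ in the quasitrees with its word length.

Fix $j$ and $y\in Y_j$, and write $\phi=\phi_{j,v}$. The element $t_i$ centralises
a lattice in $W_i$. If $\phi$ is non zero on $W_i$ then $t_i$ commutes with some
$z\in A_v$ having $\phi(z)\neq0$. By (\ref{bus}) the orbit $A_vy$ lies in a bounded
neighbourhood of $\langle z\rangle y$. So $t_i$, and hence $s_i$, moves all points
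of $A_vy$ by an amount bounded independently of $R$. If $\phi$ vanishes on $W_i$
then we note that $s_i$ moves $u_i^Ry$ by $d(y,t_iy)$. For two indices $i,i'$ of
this second kind we have $\phi(u_i)=\phi(u_{i'})$, since the cosets meet, so
$u_i^Ry$ and $u_{i'}^Ry$ are uniformly close. Thus a single point at distance
$O(R)$ from $y$ is moved a uniformly bounded amount by every $s_i$. It follows
that $d(y,gy)=O(R+k)$ in each factor, and so
\begin{equation}\label{upper}
|g|\leq C(R+k)
\end{equation}
with $C$ independent of $R$ and $k$.

In $T$, the geodesic $[v,t_iv]$ is the concatenation of
\[[v,w_i],\qquad b_i[w_i,v_i],\qquad b_ia_i[v_i,w_i],\qquad t_i[w_i,v].\]
For $i\neq i'$ neither of $u_i^R[v,w_i]$ and $u_{i'}^R[v,w_{i'}]$ contains the
other, because $W_i$ and $W_{i'}$ are incomparable. So when we concatenate the
geodesics belonging to the $kp$ factors of $g$, all backtracking is confined to
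their first and last parts. For each factor $s_i$, the geodesic $[v,gv]$ therefore
contains a translate $h[w_i,v_i]$, where $h$ is the product of the earlier factors
and $u_i^Rb_i$. Since $\theta(s_i)=\theta(t_i)$, we have
$\theta(h)=R\theta(u_i)+O(k)$.

Fix $o\in X_v$. A path in $X$ from $o$ to $go$ crosses the cylinders of all these
edges in order. So its image in $\R^r$ splits into $k$ subpaths, each of which
comes within $O(k)$ of every affine subspace
\[R\theta(u_i)+\theta(V_e),\qquad 1\leq i\leq p,\quad
e\subseteq[v_i,w_i].\]
By (\ref{cap}) and injectivity on $U$, these finitely many affine subspaces have
no common point. The sum of the squares of the distances to them thus has a
positive minimum, which is proportional to $R^2$. Each subpath therefore has
length at least $cR-O(k)$, and so $|g|\geq c'kR-O(k^2)$, where $c,c'>0$ are
independent of $R$ and $k$. Taking $k>C/c'$ and letting $R\to\infty$ contradicts
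(\ref{upper}).
\end{proof}

\subsection{Actions on products of trees}

For the converse we first improve $\theta$, so that it detects how two distant
edges meet the subspace between them.

\begin{lem}\label{twist}
Suppose that the splitting is weakly distributive and the vertex groups virtually
survive. Then there are a finite index subgroup $H'$ with free abelian vertex
groups and an $H'$-invariant rational linear map $\theta'$ from $\cV$ to a finite
dimensional space, injective on each $V_v$, with the following property. If $e$ is
an edge at $x$, $f$ is an edge at $y$, and $w\in W=V_x\cap V_y$ has
$\theta'(w)\in\theta'(V_e)+\theta'(V_f)$, then
\[w\in(W\cap V_e)+(W\cap V_f).\]
\end{lem}
\begin{proof}
Take $H$ and $\theta$ as in the definition and let $\Gamma=H\backslash T$. For an
edge $\epsilon$ of $\Gamma$, let $S_\epsilon$ be the image under $\theta$ of the
subspace of any lift of $\epsilon$. Let $\chi_\epsilon$ be a $\pm1$ valued
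function on the vertices of $T$ which changes sign exactly across the lifts of
$\epsilon$. Each element of $H$ preserves or negates $\chi_\epsilon$, so a finite
index subgroup $H'$ preserves them all. For $u\in V_x$ put
\[\theta'(u)=\Big(\theta(u),\big(\chi_\epsilon(x)\theta(u)+S_\epsilon
\big)_\epsilon\Big)\in\R^N\oplus\bigoplus_\epsilon\R^N/S_\epsilon.\]
These maps agree on edge subspaces, so they define an $H'$-invariant map on $\cV$.

Suppose that $\theta'(w)=\theta'(a)+\theta'(b)$ with $a\in V_e$ and $b\in V_f$.
Let $\epsilon$ be covered an odd number of times by $[x,y]$. Then
$\theta(a)+\theta(b)=\theta(w)\in S_\epsilon$. As
$\chi_\epsilon(x)=-\chi_\epsilon(y)$, we also have
$\theta(a)-\theta(b)\in S_\epsilon$. Hence $\theta(b)\in S_\epsilon$.

These edges $\epsilon$ contain a path in $\Gamma$, possibly trivial, from the
image of $x$ to the image of $y$. Append the image of $f$ and lift the result to
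an edge path starting at $x$. Let $W''\subseteq V_x$ be the intersection of the
edge subspaces along the lift. By (\ref{cap}) we have
$\theta(w-a)=\theta(b)\in\theta(W'')$, so $w-a\in W''$. Weak distributivity in
$V_x$ gives $w\in(W\cap V_e)+(W\cap W'')$. Finally
$\theta(W'')\subseteq\theta(V_f)$ and $\theta$ is injective on $V_y$, so
$W\cap W''\subseteq V_f$.
\end{proof}

\begin{thm}\label{qt}
Let $G$ have a reduced splitting as a finite graph of finitely generated
virtually abelian groups. Then $G$ has (QT) if and only if the splitting is weakly
distributive and the vertex groups virtually survive. In this case the quasitrees
can be taken to be simplicial trees.
\end{thm}
\begin{proof}
Necessity is Proposition \ref{qtnec}. For sufficiency, an action of a finite index
subgroup on a product can be induced to $G$ (see \cite{bebf}). So we may assume
that $G=H'$ in Lemma \ref{twist} and that $G_v=A_v$. We use $\theta'$ to pull back
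an inner product, with norm $|\cdot|$, to each $V_v$.

There are only finitely many subspaces $0$, $\theta'(V_e)$ and
$\theta'(V_e)+\theta'(V_f)$. Choose a finite set $\Phi$ of rational functionals
which contains a spanning set for the annihilator of each of them, and regard its
elements as $G$-invariant functionals on $\cV$. After scaling, each $\phi\in\Phi$
is induced by a homomorphism $G\to\Z$. We then have an equivariant map
$f_\phi:X\to\R$ which is rational and affine with linear part $\phi$ on each flat.
Say that $\phi$ cuts an edge $e$ if it vanishes on $V_e$. In that case $f_\phi$ is
constant on each end of the cylinder of $e$, and by scaling again we can assume
that these constants are integers.

Take one copy of $\R$ for each component of $T$ with the cut edges removed. For
each cut edge, join the two corresponding lines by a unit segment attached at the
two constants just mentioned. This gives a simplicial tree $T_\phi$ on which $G$
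acts. We show that the orbit map to $T\times\prod T_\phi$ is a quasi-isometric
embedding.

Fix $o\in X_{v_0}$, with image $o_\phi$ in $T_\phi$, and take $g\in G$. Let
$v_0,\ldots,v_k=gv_0$ be the geodesic in $T$, let $e_i=[v_{i-1},v_i]$, and put
$V_{e_0}=V_{e_{k+1}}=0$. Choosing a point at which to cross each cylinder gives a
path from $o$ to $go$ which moves by a vector $a_i\in V_{v_i}$ in the $i$th flat.
Let $a=\sum a_i\in\cV$. Any other expression $a=\sum a_i'$ with $a_i'\in V_{v_i}$
also comes from such a path, because $\sum_{m<i}(a_m'-a_m)$ lies in $V_{e_i}$ and
can be added to the $i$th crossing point.

For an interval $I$ in $\{0,\ldots,k\}$ write $a_I=\sum_{i\in I}a_i$. The edges cut
by $\phi$ divide $\{0,\ldots,k\}$ into intervals, which we call $\phi$-pieces. As
$f_\phi$ changes by a bounded amount across each cylinder, every such path has
\[D:=\sum_{\phi\in\Phi}\ \sum_{I\mbox{\scriptsize\ a }\phi
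\mbox{\scriptsize-piece}}|\phi(a_I)|\ \leq\
\sum_{\phi\in\Phi}d(o_\phi,go_\phi)+O(k).\]
Since $k=d_T(v_0,gv_0)$, it is enough to find an expression for $a$ with
$\sum|a_i|=O(D)$.

For an interval $J=\{i,\ldots,j\}$ let $W_J=V_{v_i}\cap V_{v_j}$, and let $Q_J$ be
the orthogonal complement in $W_J$ of $(W_J\cap V_{e_i})+(W_J\cap V_{e_{j+1}})$.
By downward induction on $J$, the spaces $Q_{J'}$ with $J'\supseteq J$ span $W_J$.
Put $n_{i,j}=\dim W_J$, taken to be zero for indices out of range. Then
\[\dim Q_J=n_{i,j}-n_{i-1,j}-n_{i,j+1}+n_{i-1,j+1},\]
and the sum of these over all $J$ containing $m$ telescopes to $\dim V_{v_m}$.
Call $J$ active if $Q_J\neq0$, and let $n=\max\dim V_v$. We have shown that each
index lies in at most $n$ active intervals.

Write $a=\sum b_J$ with $b_J\in Q_J$, and let $a_i$ be the sum of those $b_J$ for
which $J$ starts at $i$. Fix an active $J=\{i,\ldots,j\}$ and let $\Phi_J$ consist
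of those $\phi\in\Phi$ vanishing on both $V_{e_i}$ and $V_{e_{j+1}}$. For
$\phi\in\Phi_J$ the interval $J$ is a union of $\phi$-pieces, and
\[\phi(a_J)=\sum_{J'\subseteq J}\phi(b_{J'}),\]
since an interval $J'$ which starts in $J$ and ends beyond it has
$b_{J'}\in V_{e_{j+1}}$. The functionals in $\Phi_J$ have no common kernel on
$Q_J$. This is Lemma \ref{twist} or, if $i=0$ or $j=k$, the injectivity of
$\theta'$ on vertex subspaces. Only finitely many subspaces $\theta'(Q_J)$ can
occur, so there is a constant $C$, independent of $g$ and $J$, with
\[|b_J|\leq C\Big(D_J+\sum_{J'\subsetneq J}|b_{J'}|\Big).\]
Here $D_J$ is the part of $D$ coming from pieces contained in $J$.

Define the height of an active interval to be the largest number of terms in a
chain of active intervals inside it. Heights are at most $n$. Let $\sigma_h$ be
the sum of $|b_J|$ over the active $J$ of height at most $h$. Each piece and each
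$J'$ lies in at most $n$ active intervals, so summing the last inequality gives
$\sigma_h\leq Cn(D+\sigma_{h-1})$, where $\sigma_0=0$. Therefore
$\sum|a_i|\leq\sigma_n=O(D)$, as required.
\end{proof}

\begin{co}
Suppose that $G$ has a reduced splitting in which the vertex groups have rank at
most two, as happens for every tubular group. Then $G$ has (QT) if and only if it
is virtually an HHG, if and only if it is virtually compact special.
\end{co}
\begin{proof}
Three distinct lines in a plane violate the distributive law, so here weak
distributivity and distributivity are the same. If the vertex groups virtually
survive then the monodromy is finite, since $\theta$ is $H$-invariant and
injective on each $Z\in\cL$. The converse holds for distributive splittings by
Proposition \ref{spec}. Now compare Theorems \ref{main} and \ref{qt}.
\end{proof}

We end with two examples. For $n\geq2$ let $a_1,\ldots,a_n$ be a basis of $\Z^n$,
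put $a_0=a_1\cdots a_n$, and set
\[K_n=\langle\,\Z^n,t_0,\ldots,t_n\ |\ [t_i,a_i]=1\mbox{ for }0\leq i\leq n
\,\rangle.\]
This splitting is reduced and $K_n$ retracts onto its vertex group, so the
monodromy is trivial. The proper non zero members of $\cL$ in $\R^n$ are the $n+1$
lines $\R a_i$. The splitting is not distributive, so no $K_n$ is quasi-isometric
to an HHG. For $n\geq3$ any three of the lines are independent, and so $K_n$ has
(QT). However $K_2$ does not have (QT), even though it is CAT(0) and virtually
special by \cite{mm}.

\end{document}
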